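\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\Large\bf Global well-posedness of the inhomogeneous incompressible Navier--Stokes equations with density-dependent viscosity in the full range of critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that the inhomogeneous incompressible Navier--Stokes system with density-dependent viscosity in $\R^d$, $d\ge2$, is globally well-posed if $\rho_0$ is bounded away from zero, $\rho_0-1$ is an arbitrarily large element of $\dot B^{d/q}_{q,1}$, and $u_0$ is small in $\dot B^{d/p-1}_{p,1}$, where $\frac1p+\frac1q>\frac1d$. No subcritical or low-frequency assumption is needed. If the momentum is prescribed instead of the velocity, all finite exponents are allowed. We bound $\nabla u$ in $L^1(\R^+;L^\infty)$ with a constant that is exponential in the critical norm of the density. Both the range of exponents and the exponential growth are optimal for this bound.

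\medskip
{\bf Key Words:} Inhomogeneous Navier--Stokes system, Variable viscosity, Critical spaces, Global well-posedness.

{\bf AMS Subject Classification:} 35Q30, 76D03.

\section{Introduction}

This paper concerns the following system on $\R^+\times\R^d$, $d\ge2$:
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\rho)\D u)+\nabla\pi=0,\\
\dv u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\pi$, and $\D u$ is the symmetric part of $\nabla u$. The system models an incompressible mixture whose density and viscosity are carried by the flow.

Weak solutions of finite energy were constructed by Kazhikhov \cite{K} for constant viscosity and by Lions \cite{L} in general. In dimension three, Abidi--Zhang \cite{AZ} obtained global strong solutions for small velocities when $\mu(\rho_0)$ is nearly constant. Huang--Wang \cite{HW} and He--Li--L\"u \cite{HLL} allowed large variations and vacuum, assuming that $\nabla\mu(\rho_0)\in L^r$, $r>3$, and that $u_0$ is small in a subcritical Sobolev norm. For large variations in dimension two, see Liao--Zimmermann \cite{LZ}.

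System \eqref{INS} is invariant under $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$. The corresponding critical spaces for $\rho_0-1$ and $u_0$ are
\[
\B_q:=\dot B^{d/q}_{q,1}(\R^d),\qquad \B_p^{-1}:=\dot B^{d/p-1}_{p,1}(\R^d).
\]
For constant viscosity, the critical theory starts with Danchin \cite{D}. It was extended to $p<2d$ by Danchin--Mucha \cite{DM}, and to large densities in \cite{AGZ1,AGZ2,ZY,X}. Merely bounded densities are treated in \cite{Z,DW,HSWZ,HSWZZ}, and velocities in $VMO^{-1}$ in \cite{Hu}. Wan \cite{W} proved norm inflation near $p=6$ in dimension three.

Less is known for variable viscosity. Abidi \cite{A} constructed global solutions when both $\rho_0-1$ and $u_0$ are small. For large $\rho_0-1\in\B_p$ and $d=3$, Burtea \cite{B} proved local well-posedness for $\frac65<p<4$; see also Qian--Qu \cite{QQ}. The global results closest to ours are those of Niu--Wang \cite{NW1,NW2}. In \cite{NW2} they take $d=3$ and assume
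\begin{equation}\label{NW}
\begin{gathered}
\rho_0-1\in B^{3/q}_{q,1},\qquad \nabla\mu(\rho_0)\in L^r,\qquad u_0\in\B_p^{-1}\cap\dot H^{-2\delta},\qquad 3<r<9,\quad \tfrac12<\delta<\tfrac34,\\
1\le q\le2,\qquad 1<p\le\tfrac92,\qquad \max\{\tfrac1p,1-\tfrac2p\}\le\tfrac1q\le\tfrac1p+\tfrac13 .
\end{gathered}
\end{equation}
They require $\|u_0\|_{\B_p^{-1}}$ to be small in terms of the other norms in \eqref{NW}, none of which is scale invariant. Our aim is to remove all non-critical assumptions and to find the exact range of exponents.

There are three difficulties. The first is elliptic. Splitting the coefficients into a smooth part and a small part produces lower order terms, and hence constants that grow in time. We instead write the Stokes resolvent problem as
\[
U-\Pi(bU)=F,\qquad |b|\le\kappa<1,
\]
where $\Pi$ is a Fourier projection. This is the form of the Beltrami equation, which has been solved in Besov spaces by Iwaniec's Fredholm method \cite{CMO}, and with quantitative Sobolev bounds in \cite{DGW}. We need a bound that is uniform in the resolvent parameter. We obtain it by measuring the high frequencies of $U$ in norms that are locally $L^2$, for which $\Pi b$ is still a contraction. Each dyadic scale is then controlled by the coarser ones, in the spirit of the Campanato iteration for coefficients of Dini mean oscillation \cite{DK}.

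The second difficulty is that the coefficients move. As in \cite{DM,B,X}, we freeze them by passing to Lagrangian coordinates. In particular, we follow the scheme of Xu \cite{X}, who derived global $L^1$ maximal regularity from a semigroup for constant viscosity and $p=2$.

The third difficulty is that for $p\ge2d$ the products $\rho\,\partial_tu$ and $\rho_0u_0$ are not defined on $\B_p\times\B_p^{-1}$. We therefore estimate only half a time derivative of the velocity, and we split the pressure as $\pi=\partial_t\phi+\pi_1$. All products then take place in the algebra $\B_p$. As in \cite{HSWZZ}, the quantity we measure initially is $w_0=\PP(\rho_0u_0)$, where $\PP$ is the Leray projector.

Our standing assumptions are
\begin{equation}\label{stand}
\mu\in C^\infty(]0,\infty[),\qquad \mu>0,\qquad \mu(1)=1,\qquad \Lambda^{-1}\le\rho_0\le\Lambda .
\end{equation}

\begin{Definition}\label{def}
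Let $\rho_0-1\in\B_p$ and $w_0=\PP w_0\in\B_p^{-1}$. A $\B_p$-solution on $[0,T[$ with data $(\rho_0,w_0)$ is a pair $(\rho,u)$ with
\[
\rho-1\in C([0,T[;\B_p),\qquad u\in L^2_{loc}([0,T[;\B_p),\qquad \nabla u\in L^1_{loc}([0,T[;\B_p),
\]
such that $\dv u=0$, the mass equation holds with $\rho(0)=\rho_0$, and for a.e.\ $t$
\begin{equation}\label{mom}
\PP(\rho u)(t)=w_0+\int_0^t\PP\dv\big(2\mu(\rho)\D u-\rho u\otimes u\big)\,dt'.
\end{equation}
\end{Definition}

By \eqref{mom}, $\PP(\rho u)$ is continuous in time with values in $\B_p^{-1}$. Our main results are the following.

\begin{Theorem}\label{T1}
Let $1\le p<\infty$, $\rho_0-1\in\B_p$ and $w_0=\PP w_0\in\B_p^{-1}$. Then \eqref{INS} has a $\B_p$-solution on some interval $[0,T[$, and any two such solutions agree on their common interval. Moreover, there is $C=C(d,p,\mu,\Lambda)$ such that, with $K=C\exp(C\|\rho_0-1\|_{\B_p})$, the condition $K\|w_0\|_{\B_p^{-1}}\le1$ implies that the solution is global, that $\rho-1\in C_b(\R^+;\B_p)$, and that
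\begin{equation}\label{main}
\|\PP(\rho u)\|_{L^\infty(\R^+;\B_p^{-1})}+\|u\|_{L^2(\R^+;\B_p)}+\|\nabla u\|_{L^1(\R^+;\B_p)}\le K\|w_0\|_{\B_p^{-1}}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $1\le p,q<\infty$ with $\frac1p+\frac1q>\frac1d$. Let $\rho_0-1\in\B_q$ and $u_0\in\B_p^{-1}$ with $\dv u_0=0$. There is $C=C(d,p,q,\mu,\Lambda)$ such that, with $K=C\exp(C\|\rho_0-1\|_{\B_q})$, the condition $K\|u_0\|_{\B_p^{-1}}\le1$ implies that \eqref{INS} has a unique global $\B_{\max(p,q)}$-solution with $w_0=\PP(\rho_0u_0)$, and
\begin{equation}\label{lip}
\|\nabla u\|_{L^1(\R^+;L^\infty)}\le K\|u_0\|_{\B_p^{-1}}.
\end{equation}
If also $d\ge3$ and $0\le\frac1q-\frac1p\le\frac1d$, then $u(0)=u_0$ and
\[
\rho-1\in C_b(\R^+;\dot B^{d/q}_{q,1}),\qquad u\in C_b(\R^+;\dot B^{d/p-1}_{p,1})\cap L^1(\R^+;\dot B^{d/p+1}_{p,1}).
\]
\end{Theorem}

\begin{Theorem}\label{T3}
Let $1\le p,q<\infty$.

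{\rm(i)} If $\frac1p+\frac1q\le\frac1d$, there are $c>0$ and data $\rho_0^n-1,u_0^n\in C_c^\infty$, $\dv u_0^n=0$, tending to zero in $\B_q\times\B_p^{-1}$, whose solutions are global and satisfy $\|\nabla u^n\|_{L^1(\R^+;L^\infty)}\ge c$.

{\rm(ii)} Suppose that $\mu'(1)\ne0$. There are $c,C>0$ such that, for all small $\eta>0$ and all $n\ge1$, one can find $\rho_0\in1+C_c^\infty$ with
\[
\|\rho_0-1\|_{L^\infty}\le C\eta,\qquad \|\rho_0-1\|_{\dot B^{d/p}_{p,r}}\le C\eta\,n^{1/r}\quad(1\le r\le\infty),
\]
and arbitrarily small $w_0\ne0$ for which $\|\nabla u\|_{L^1(\R^+;L^\infty)}\ge c\,e^{c\eta n}\|w_0\|_{\B_p^{-1}}$.
\end{Theorem}

\begin{Remark}
For $d=3$, the last part of Theorem \ref{T2} covers all the exponents in \eqref{NW}, with no assumption on $\nabla\mu(\rho_0)$ or on the $\dot H^{-2\delta}$ norm. The inhomogeneous norm $B^{3/q}_{q,1}$ is also propagated when it is finite, since $\|\rho-1\|_{L^q}$ is conserved. The theorem allows every $p=q\in[1,6[$, and every finite $p$ if $q\le3$. We do not reprove the decay rates of \cite{NW2}, which rely on the low-frequency assumption.
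\end{Remark}

\begin{Remark}
By Theorem \ref{T3}, the estimate \eqref{lip} fails outside the range $\frac1p+\frac1q>\frac1d$, and the constant in \eqref{main} must grow exponentially. Taking $r>1$ and $\eta=n^{-(r+1)/(2r)}$ in {\rm(ii)} shows that there is no such estimate in terms of $\|\rho_0-1\|_{L^\infty\cap\dot B^{d/p}_{p,r}}$, even when this norm is small. These statements concern the Lipschitz bound and do not assert blow-up. Discontinuous viscosities, and velocities with third Besov index greater than one, are not treated here.
\end{Remark}

\textbf{Notations.} We set $\Q=I-\PP$, $\mathcal R=\Delta^{-1}\dv\dv$, $\mu_0=\mu(\rho_0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $(\nabla v)_{ij}=\partial_jv_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. Constants $C$ depend only on the dimension, the exponents, $\mu$ and $\Lambda$. The letter $K$ denotes any constant of the form $Ce^{CM}$, where $M$ is the critical norm of $\rho_0-1$. When $p$ is fixed we write $\B=\B_p$, $\B^{-1}=\B_p^{-1}$ and $\|\cdot\|=\|\cdot\|_{\B}$.

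Section 2 contains the linear theory. Local existence and uniqueness are proved in Section 3, the global results in Section 4, and Theorem \ref{T3} in Section 5.

\section{Littlewood--Paley theory and preliminary estimates}

\subsection{Basic facts on Littlewood--Paley theory}

Fix a radial $\chi\in C_c^\infty(\{|\xi|<1\})$ with $0\le\chi\le1$ and $\chi=1$ near $\{|\xi|\le\frac12\}$. Let $S_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$, and set
\[
H_k=I-S_k,\qquad \Delta_k=S_{k+1}-S_k,\qquad \|f\|_{\dot B^s_{p,r}}=\big\|(2^{ks}\|\Delta_kf\|_{L^p})_{k\in\Z}\big\|_{\ell^r}.
\]
Then $H_{k-1}H_k=H_k$ and $\Delta_kH_{k-1}=\Delta_k$. For $s\le d/p$, the distributions $f=\sum\Delta_kf$ with finite norm form the Banach space $\dot B^s_{p,1}$.

We use the following facts from \cite[Chapter 2]{BCD}. For $p<\infty$, $\B_p$ is a Banach algebra of continuous functions vanishing at infinity, in which Schwartz functions are dense. The spaces $\B_p$ and $\B_p^{-1}$ increase with $p$. Multipliers whose symbols satisfy
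\begin{equation}\label{mik}
|\partial^\alpha\Pi(\xi)|\le C_\alpha|\xi|^{-|\alpha|}\qquad\text{for all }\alpha
\end{equation}
are bounded on all these spaces; in particular $\B_p^{-1}=\dv\B_p$. By the composition theorem, $\|\mu_0-1\|_{\B_p}+\|\rho_0^{-1}-1\|_{\B_p}\le C\|\rho_0-1\|_{\B_p}$. Bony's decomposition gives
\begin{align}
\|af\|_{\dot B^s_{p,1}}&\le C\|a\|_{\B_q}\|f\|_{\dot B^s_{p,1}}&&\text{if }p\le q,\ 0<s\le\tfrac dq,\label{P1}\\
\|af\|_{\B^{-1}_{\max(p,q)}}&\le C\|a\|_{\B_q}\|f\|_{\B_p^{-1}}&&\text{if }\tfrac1p+\tfrac1q>\tfrac1d,\label{P2}\\
\|\Q(af)\|_{\B_r^{-1}}&\le C\|a\|_{\B_q}\|f\|_{\B_p^{-1}}&&\text{if }p,q>d,\ \tfrac1r=\tfrac1p+\tfrac1q>\tfrac1d,\ \dv f=0.\label{P3}
\end{align}
In \eqref{P2}, the two paraproducts lie in $\B_p^{-1}$ and $\B_q^{-1}$, and the remainder lies in $\B_r^{-1}$ with $\frac1r=\min\{1,\frac1p+\frac1q\}$. For \eqref{P3}, which is the gain exploited in \cite{B}, use
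\[
\Q(S_{j-2}a\,\Delta_jf)=\nabla\Delta^{-1}(S_{j-2}\nabla a\cdot\Delta_jf)
\]
together with $\|S_j\nabla a\|_{L^q}\le C2^{j(1-d/q)}\|a\|_{\B_q}$ and $\|S_jf\|_{L^p}\le C2^{j(1-d/p)}\|f\|_{\B_p^{-1}}$.

We shall measure functions in norms that are $L^2$ below the scale $2^{-k}$ and $L^p$ above it:
\[
\|f\|_{k,p}=\Big(\sum_Q|Q|\Big(\frac1{|Q|}\int_Q|f|^2\Big)^{p/2}\Big)^{1/p}.
\]
Here $Q$ runs over the dyadic cubes of side $2^{-k}$, with the usual change if $p=\infty$. Put $\gamma_p=\max\{0,\frac dp-\frac d2\}$.

\begin{Lemma}\label{loc}
For $p\le r$ and $l\ge k$,
\begin{equation}\label{L1}
\|f\|_{k,r}\le2^{k(\frac dp-\frac dr)}\|f\|_{k,p},\qquad \|f\|_{k+1,p}\le C\|f\|_{k,p},\qquad \|f\|_{k,p}\le2^{(l-k)\gamma_p}\|f\|_{l,p}.
\end{equation}
If $|\varphi(x)|\le C2^{kd}\langle2^kx\rangle^{-d-1}$ and $\frac1p=\frac1q+\frac1r$, then
\begin{equation}\label{L2}
\begin{gathered}
\|\varphi*f\|_{L^p}+\|\varphi*f\|_{k,p}\le C\min\{\|f\|_{L^p},\|f\|_{k,p}\},\\
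\|\varphi*(fg)\|_{k,p}+\|f\,(\varphi*g)\|_{k,p}\le C\|f\|_{k,q}\|g\|_{k,r}.
\end{gathered}
\end{equation}
For $\gamma_p<s\le d/p$ and $f\in\dot B^s_{p,1}$,
\begin{equation}\label{L3}
C^{-1}\|f\|_{\dot B^s_{p,1}}\le\sum_k2^{ks}\|H_kf\|_{k,p}\le C\|f\|_{\dot B^s_{p,1}}.
\end{equation}
\end{Lemma}

\begin{proof}
The bounds \eqref{L1} follow from H\"older's inequality and the inclusions between $\ell^p$ spaces. For \eqref{L2} we may take $k=0$. The sequence $(\sup_Q|\varphi*f|)_Q$ is dominated by the convolution of $(\|f\|_{L^1(Q)})_Q$ with a summable sequence, so Young's and H\"older's inequalities apply. Finally, \eqref{L1} and \eqref{L2} give
\[
\|\Delta_kf\|_{L^p}\le C\|H_{k-1}f\|_{k-1,p},\qquad \|H_kf\|_{k,p}\le C\sum_{l\ge k}2^{(l-k)\gamma_p}\|\Delta_lf\|_{L^p},
\]
and \eqref{L3} follows.
\end{proof}

The next lemma is a variant of the composition estimates in \cite{DM}.

\begin{Lemma}\label{comp}
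Let $X(t)$ be measure preserving $C^1$ diffeomorphisms such that $X(t)^{\pm1}$ are uniformly Lipschitz and $X(t)-\mathrm{id}$ is continuous in $t$ with values in $L^\infty$. Then $f\mapsto f\circ X(t)^{\pm1}$ is uniformly bounded and strongly continuous in $t$ on $\dot B^s_{q,1}$ for $0<s<1$, $s\le d/q$. If moreover $(\nabla X)^{\pm1}-I$ are bounded and continuous in $t$ with values in $\B_p$, and $q\le p$, the same holds for $0<s\le\min\{\frac dq,1+\frac dp\}$.
\end{Lemma}

\begin{proof}
It suffices to take a dyadic block $f$ at frequency $2^j$ and to show that $g=f\circ X^{\pm1}$ is continuous in $t$, with $\|g\|_{\dot B^s_{q,1}}\le C2^{js}\|f\|_{L^q}$. For $s<1$ this follows from $\|g\|_{\dot B^s_{q,1}}\le C\|g\|_{L^q}^{1-s}\|\nabla g\|_{L^q}^s$ and the continuity of $g$ in $L^q$. For $s\ge1$, put $s'=\min\{s-\frac12,\frac dp\}$ and $\theta=s-s'\in[\frac12,1]$. Then
\[
\|g\|_{\dot B^s_{q,1}}\le C\|g\|_{\dot B^{s'}_{q,1}}^{1-\theta}\|\nabla g\|_{\dot B^{s'}_{q,1}}^{\theta},
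\]
and $\nabla g$ equals $(\nabla f\circ X)\nabla X$ or $(\nabla f(\nabla X)^{-1})\circ X^{-1}$. By \eqref{P1}, the statement for $s'$ implies the statement for $s$. We conclude by induction.
\end{proof}

\subsection{Regularity results}

The following lemma is the key estimate of the paper.

\begin{Lemma}\label{key}
Let $1\le p\le q<\infty$ and $\gamma_p<s\le d/q$. Let $\Pi$ be a matrix Fourier multiplier satisfying \eqref{mik} and $|\Pi(\xi)|\le1$ in operator norm. Let $b$ be a matrix function with $|b|\le\kappa<1$ and $b-b_\infty\in\B_q$, where $b_\infty$ is constant. Then $I-\Pi b$ is invertible on $\dot B^s_{p,1}$, and its inverse has norm at most
\[
C\exp\big(C\|b-b_\infty\|_{\B_q}\big),
\]
where $C$ also depends on $\kappa$ and the $C_\alpha$. The inverses on two such spaces agree on their intersection.
\end{Lemma}

\begin{proof}
It suffices to prove the a priori estimate. Indeed, the method of continuity applied to $\theta b$, $0\le\theta\le1$, then gives invertibility on each space and on each intersection. Let $U\in\dot B^s_{p,1}$ and $F=U-\Pi(bU)$, and put
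\[
\begin{gathered}
x_k=2^{ks}\|H_kU\|_{k,p},\qquad f_k=2^{ks}\|H_kF\|_{k,p},\\
\omega_k=2^{-k}\|\nabla S_{k-2}b\|_{L^\infty}+2^{kd/q}\|H_{k-2}b\|_{k,q}.
\end{gathered}
\]
By Bernstein's inequality and Lemma \ref{loc}, $\sum\omega_k\le C\|b-b_\infty\|_{\B_q}$. We claim that
\begin{equation}\label{volt}
x_k\le C\omega_k\sum_{l<k}x_l+Cf_k .
\end{equation}
The partial sums $\sum_{l\le k}x_l$ tend to $0$ as $k\to-\infty$. Hence \eqref{volt} gives $\sum x_k\le C\prod(1+C\omega_k)\sum f_k$, which is the required estimate by \eqref{L3}. The hypotheses are invariant under dyadic dilations, so we prove \eqref{volt} for $k=0$.

\medskip\noindent{\bf Step 1.} The contraction at high frequencies.

With $V=H_0U$ and $\Pi_1=\Pi H_{-1}$, we have
\begin{equation}\label{Veq}
V=\Pi_1(bV)-\Pi_1[S_0,b]U+H_0F.
\end{equation}
For $n\in\Z^d$ and $0<\epsilon\le1$, let $\zeta_n(x)=\langle\epsilon(x-n)\rangle^{-d-1}$. Then
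\[
|\zeta_n(x)-\zeta_n(y)|\le C\epsilon|x-y|\langle x-y\rangle^{d+1}\zeta_n(y).
\]
The kernel $k_l$ of $\Pi_1\Delta_l$ vanishes for $l\le-3$. For the other $l$, \eqref{mik} gives $\int|x|\langle x\rangle^{d+1}|k_l|\,dx\le C2^{-l}$. Summing in $l$, we find $\|[\zeta_n,\Pi_1]f\|_{L^2}\le C\epsilon\|\zeta_nf\|_{L^2}$. Since $\Pi_1$ has norm at most one on $L^2$,
\[
\|\zeta_n\Pi_1f\|_{L^2}\le(1+C\epsilon)\|\zeta_nf\|_{L^2}.
\]
Fix $\epsilon$ so that $(1+C\epsilon)\kappa<1$. As $\zeta_nV\in L^2$, we may absorb the first term of \eqref{Veq}:
\[
\|\zeta_nV\|_{L^2}\le C\|\zeta_n[S_0,b]U\|_{L^2}+C\|\zeta_nH_0F\|_{L^2}.
\]
By Young's inequality on $\Z^d$, the $\ell^p$ norm of $(\|\zeta_nf\|_{L^2})_n$ is equivalent to $\|f\|_{0,p}$. Therefore
\[
x_0\le C\|[S_0,b]U\|_{0,p}+Cf_0 .
\]

\noindent{\bf Step 2.} The commutator.

The product $S_{-2}b\,S_{-2}U$ has its spectrum in $\{|\xi|\le\frac12\}$, so $[S_0,S_{-2}b]S_{-2}U=0$. Hence
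\[
[S_0,b]U=[S_0,S_{-2}b]H_{-2}U+[S_0,H_{-2}b]U.
\]
The first term is bounded pointwise by $\|\nabla S_{-2}b\|_{L^\infty}(|x||\check\chi|)*|H_{-2}U|$. By Lemma \ref{loc}, its norm is at most $C\omega_0x_{-2}$. By \eqref{L2}, the second term has norm at most $C\omega_0\|U\|_{0,r}$, where $\frac1r=\frac1p-\frac1q$. Finally, Lemma \ref{loc}, Bernstein's inequality and $s\le d/q$ give
\[
\begin{aligned}
\|U\|_{0,r}&\le\|H_{-1}U\|_{0,r}+C\sum_{l\le-2}\|\Delta_lU\|_{L^r}\\
&\le Cx_{-1}+C\sum_{l\le-2}2^{l(\frac dq-s)}x_{l-1}\le C\sum_{l<0}x_l .
\end{aligned}
\]
This proves \eqref{volt}.
\end{proof}

From now on $p\in[1,\infty[$ is fixed and $\rho_0-1\in\B$. We put $\sigma=\min\{\frac12,\frac d{2p}\}$, so that $\frac dp-\sigma>\gamma_p$, and
\[
\Theta(\theta)=\min\{\theta^{1/2},\theta^{-\sigma/2}\}.
\]

\begin{Proposition}\label{res}
Let $\lambda\ne0$, $|\arg\lambda|<\frac{3\pi}4$ and $f,F\in\B$. There is a unique divergence free $z$ with $z,\nabla z\in\B$ such that
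\begin{equation}\label{reseq}
\PP\big(\lambda\rho_0z-\dv(2\mu_0\D z)\big)=\PP(f+\dv F).
\end{equation}
We write $z=R(\lambda)(f+\dv F)$. It satisfies
\begin{equation}\label{R1}
|\lambda|^{1/2}\|z\|+\|\nabla z\|\le K\big(|\lambda|^{-1/2}\|f\|+\|F\|\big).
\end{equation}
Moreover, for $m\in\B^{-1}$ and $c_j=2^{j(d/p-1)}\|\Delta_jm\|_{L^p}$,
\begin{equation}\label{R2}
\|R(\lambda)\Delta_jm\|\le Kc_j|\lambda|^{-1/2}\Theta(4^j/|\lambda|).
\end{equation}
\end{Proposition}

\begin{proof}
Write $\lambda=\nu^2e^{i\vartheta}$ with $\nu>0$. Set $Jz=(\nu z,\sqrt2\,\D z)$ and $a=\operatorname{diag}(e^{i\vartheta}\rho_0,\mu_0)$. The left side of \eqref{reseq} is $\PP J^*aJz$, and $\PP J^*J\PP=(\nu^2-\Delta)\PP$. Hence the symbol of
\[
\Pi=J(\nu^2-\Delta)^{-1}\PP J^*
\]
is an orthogonal projection, and it satisfies \eqref{mik} uniformly in $\nu$. The range of $\Pi$ consists of the fields $U=Jz$ with $\dv z=0$, and $z=(\nu^2-\Delta)^{-1}\PP J^*U$.

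Thus \eqref{reseq} is equivalent to $U=\Pi U$ and $\Pi(aU)=U_0$, where $U_0=J(\nu^2-\Delta)^{-1}\PP(f+\dv F)$. For any $\eta>0$, these two equations are equivalent to
\[
U-\Pi(bU)=\eta e^{-i\vartheta/2}U_0,\qquad b=I-\eta e^{-i\vartheta/2}a.
\]
The diagonal entries of $b$ are $1-\eta e^{i\vartheta/2}\rho_0$ and $1-\eta e^{-i\vartheta/2}\mu_0$. Since $|\vartheta/2|<\frac{3\pi}8$, we can fix $\eta$ and $\kappa<1$, independent of $\lambda$, such that $|b|\le\kappa$. Lemma \ref{key} now gives existence, uniqueness and \eqref{R1}. It also gives \eqref{R1} with $\B$ replaced by $\dot B^{s}_{p,1}$, $s=\frac dp-\sigma$, when $f$ and $F$ also belong to that space.

Let $z=R(\lambda)\Delta_jm$. Taking $f=\Delta_jm$ in \eqref{R1}, we get $\|z\|\le K\nu^{-2}2^jc_j$. Taking instead $F=\nabla\Delta^{-1}\Delta_jm$, we get
\[
\|z\|\le C\|z\|_{\dot B^s_{p,1}}^{1-\sigma}\|\nabla z\|_{\dot B^s_{p,1}}^{\sigma}\le K\nu^{\sigma-1}2^{-j\sigma}c_j .
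\]
These two bounds are \eqref{R2}.
\end{proof}

\subsection{The evolutionary Stokes system}

Velocities and source terms are extended by zero to $t<0$, and $L^r\B$ stands for $L^r(\R;\B)$. Let $D_\tau v(t)=v(t)-v(t-\tau)$. We define $\V$ and $E$ to be the spaces of locally integrable $\B$-valued functions, vanishing for $t<0$, for which
\[
\|v\|_\V=\sum_{\tau\in2^\Z}\tau^{-1/2}\|D_\tau v\|_{L^1\B},\qquad \|v\|_E=\|v\|_\V+\|\nabla v\|_{L^1\B}
\]
are finite, respectively. The first norm measures half a time derivative in $L^1\B$. Let $\mathcal A$ be the Banach algebra of primitives $L(t)$ of integrable functions with values in the bounded operators on $\B$, normed by $\sup_t\|L\|+\int\|L'\|\,dt$.

\begin{Lemma}\label{time}
{\rm(i)} If $v\in L^1_{loc}\B$ vanishes for $t<0$ and $L\in\mathcal A$, then
\[
\|D_\tau(Lv)\|_{L^1\B}\le\|L\|_{\mathcal A}\|D_\tau v\|_{L^1\B},\qquad \|D_\tau(1_{t<T}v)\|_{L^1\B}\le2\|D_\tau v\|_{L^1\B}.
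\]
For $v\in E$, we have $1_{t<T}v\to0$ in $E$ as $T\to0$.

{\rm(ii)} Every $v\in\V$ is a sum $\sum_I1_If_I$ over dyadic intervals $I\subset\R^+$, with $\sum|I|^{1/2}\|f_I\|\le\|v\|_\V$. In particular $\|v\|_{L^2\B}\le\|v\|_\V$, and $\V$ and $E$ are complete.
\end{Lemma}

\begin{proof}
Since $v(t)=\sum_{n\ge0}D_\tau v(t-n\tau)$,
\begin{equation}\label{tele}
\int_I\|v\|\,dt\le\|D_\tau v\|_{L^1\B}\qquad\text{for every interval $I$ of length }\tau.
\end{equation}
Now $D_\tau(Lv)(t)=L(t)D_\tau v(t)+\int_{t-\tau}^tL'(t')\,dt'\,v(t-\tau)$. Fubini's theorem and \eqref{tele} give the first bound, and the second is proved in the same way. The limit follows by dominated convergence.

For (ii), let $v_k$ be obtained by averaging $v$ on the dyadic intervals of length $2^k$. Then $v_k\to v$ in $L^1_{loc}$ as $k\to-\infty$, and by \eqref{tele}, $v_k\to0$ uniformly as $k\to+\infty$. The function $v_k-v_{k+1}$ is constant on the dyadic intervals of length $2^k$, and $\|v_k-v_{k+1}\|_{L^1\B}\le\|D_{2^k}v\|_{L^1\B}$. Summing in $k$ gives the decomposition.
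\end{proof}

\begin{Proposition}\label{lin}
Let $h\in\V$. Let $\mathfrak m$ be a $\B^{-1}$-valued measure on $[0,\infty[$ which is the sum of an integrable function and finitely many Dirac masses, and let $|\mathfrak m|$ be its total variation. Then
\begin{equation}\label{lineq}
\partial_t\PP(\rho_0z)-\PP\dv(2\mu_0\D z)=\PP(\mathfrak m+\partial_th)\qquad\text{on }\R\times\R^d
\end{equation}
has a unique divergence free solution $z=\mathcal Z(\mathfrak m+\partial_th)$ in $E$, and
\[
\|z\|_E\le K\big(|\mathfrak m|+\|h\|_\V\big).
\]
For $m\in\B^{-1}$, the function $\mathcal Z(m\delta_T)$ vanishes for $t<T$.
\end{Proposition}

\begin{proof}
A divergence free $z\in E$ solves \eqref{lineq} if and only if its Laplace transform satisfies $\hat z(\lambda)=R(\lambda)(\hat{\mathfrak m}(\lambda)+\lambda\hat h(\lambda))$ for all $\lambda>0$. This gives uniqueness.

By the identity $R(\lambda)-R(\lambda')=(\lambda'-\lambda)R(\lambda)\rho_0R(\lambda')$, the resolvent is holomorphic and $R'=-R\rho_0R$. Set $Z(t)=0$ for $t<0$, and for $t>0$
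\[
Z(t)=\frac1{2\pi i}\int e^{\lambda t}R(\lambda)\,d\lambda .
\]
The contour consists of the arc $|\lambda|=1/t$, $|\arg\lambda|\le\frac{2\pi}3$, and the two rays issuing from its ends. For $f\in\B$, \eqref{R1} gives
\begin{equation}\label{Z1}
\|\partial_t^nZ(t)f\|+t^{1/2}\|\partial_t^n\nabla Z(t)f\|\le Kt^{-n}\|f\|,\qquad n=0,1,2,
\end{equation}
and by Cauchy's formula the Laplace transform of $Zf$ is $R(\lambda)f$. We shall use that, if $y$ is $C^1$ for $t>0$ and vanishes for $t<0$, then
\begin{equation}\label{diff}
\|D_\tau y\|_{L^1\B}\le\int_0^\tau\|y\|\,dt+\int_0^\infty\min\{t,\tau\}\|y'\|\,dt .
\end{equation}

\noindent{\bf Step 1.} The source $\mathfrak m$.

Let $m\in\B^{-1}$ and $y=Z\Delta_jm$. By \eqref{R1} and \eqref{R2},
\[
\|\nabla R'(\lambda)\Delta_jm\|\le K|\lambda|^{-1/2}\|R(\lambda)\Delta_jm\|\le Kc_j|\lambda|^{-1}\Theta(4^j/|\lambda|).
\]
We use this bound in the formula $tZ(t)=-\frac1{2\pi i}\int e^{\lambda t}R'(\lambda)\,d\lambda$ to estimate $\nabla y$, and we use \eqref{R2} to estimate $y$ and $y'$. The result is
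\[
\|\nabla y(t)\|+t^{-1/2}\|y(t)\|+t^{1/2}\|y'(t)\|\le Kc_j\,t^{-1}\Theta(4^jt).
\]
The right side has integral at most $Kc_j$. By \eqref{diff}, $\|y\|_\V\le C\int(t^{-1/2}\|y\|+t^{1/2}\|y'\|)\,dt$. Summing in $j$, we get $\|Zm\|_E\le K\|m\|_{\B^{-1}}$. Hence $\int Z(\cdot-t')\,d\mathfrak m(t')$ solves \eqref{lineq} with $h=0$ and satisfies the stated bound. This formula also gives the last assertion.

\medskip\noindent{\bf Step 2.} The source $\partial_th$.

By Lemma \ref{time}(ii) and translation, it suffices to treat $h=1_{[0,\tau[}f$. The solution is $z=D_\tau Zf$, and we need $\|z\|_E\le K\tau^{1/2}\|f\|$. The bound on $\nabla z$ follows from \eqref{Z1} and \eqref{diff}. Next let $\tau_1\le\tau_2$. By \eqref{Z1},
\[
\int_0^{4\tau_2}\|D_{\tau_1}Zf\|\,dt\le K\tau_1\Big(1+\log\frac{\tau_2}{\tau_1}\Big)\|f\|,
\]
and $\|D_{\tau_2}D_{\tau_1}Zf(t)\|\le K\tau_1\tau_2t^{-2}\|f\|$ for $t>4\tau_2$. Therefore, for all $\tau'>0$,
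\[
\|D_{\tau'}z\|_{L^1\B}\le K\min\{\tau,\tau'\}\big(1+|\log(\tau/\tau')|\big)\|f\|.
\]
Multiplying by $\tau'^{-1/2}$ and summing over $\tau'\in2^\Z$ completes the proof.
\end{proof}

\section{Local well-posedness of (\ref{INS})}

\subsection{The Lagrangian formulation}

A solution in the sense of Definition \ref{def} satisfies, for $t<T$,
\begin{equation}\label{Eul}
\partial_t(\rho u+G)+\dv\big(\rho u\otimes u-2\mu(\rho)\D u\big)+\nabla\pi_1=w_0\delta_0,\qquad \PP G=0,
\end{equation}
with
\begin{equation}\label{gauge}
G=-\Q(\rho u)\in L^2_{loc}\B,\qquad \pi_1=\mathcal R\big(2\mu(\rho)\D u-\rho u\otimes u\big)\in L^1_{loc}\B .
\end{equation}
Conversely, \eqref{Eul} implies \eqref{mom} for any $G$ and $\pi_1$ in these classes. If $G=\nabla\phi$, the pressure is $\partial_t\phi+\pi_1$.

Given $v\in L^2\B$ with $\nabla v\in L^1\B$, set
\[
X(t,y)=y+\int_0^tv(t',y)\,dt',\qquad A=\operatorname{adj}\nabla X,\qquad \mathbb T=\mu_0\big(\nabla v\,A+(\nabla v\,A)^T\big).
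\]
By Piola's identity,
\begin{equation}\label{piola}
\dv(Av)=\operatorname{tr}(\nabla v\,A)=\partial_t\det\nabla X .
\end{equation}
The Lagrangian form of \eqref{Eul} is the following system for $(v,g,\varpi)$ on $\{t<T\}$:
\begin{equation}\label{Lag}
\begin{gathered}
\dv(Av)=0,\qquad \PP g=0,\qquad \partial_tW=\dv\Sigma+w_0\delta_0,\\
W=\rho_0v+A^Tg,\qquad \Sigma=\big(\mathbb T+A^Tg\otimes v-\varpi I\big)A^T .
\end{gathered}
\end{equation}

\begin{Lemma}\label{equiv}
Suppose that $X$ is the measure preserving flow of $u$, and that $\rho\circ X=\rho_0$, $u\circ X=v$, $G\circ X=A^Tg$ and $\pi_1\circ X=\varpi$. Suppose that $u,v,G,g\in L^2_{loc}\B$ and $\nabla u,\nabla v,\pi_1,\varpi\in L^1_{loc}\B$. Then \eqref{Eul} and \eqref{Lag} are equivalent.
\end{Lemma}

\begin{proof}
Here $A=(\nabla X)^{-1}$. Thus $G=\nabla\phi$ if and only if $g=\nabla(\phi\circ X)$. With $w=\rho u+G$, equation \eqref{Eul} reads
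\[
\partial_tw+\dv(w\otimes u)=\dv\big(2\mu(\rho)\D u+G\otimes u-\pi_1I\big)+w_0\delta_0 .
\]
Write $w_0=\dv F_0$ with $F_0\in\B$. By mollification, the weak forms of both equations extend to compactly supported test functions $\psi$ such that $\psi$ and $\nabla\psi$ are continuous and $\partial_t\psi\in L^2_{t,x}$. This class contains all smooth test functions composed with $X^{\pm1}$. Moreover,
\[
\partial_t(\psi\circ X)=(\partial_t\psi+u\cdot\nabla\psi)\circ X,\qquad \nabla(\psi\circ X)A=(\nabla\psi)\circ X,\qquad X(0)=\mathrm{id}.
\]
The change of variables $x=X(t,y)$ therefore turns one weak form into the other.
\end{proof}

Assume now that $\|\nabla v\|_{L^1\B}$ is small in terms of $d$ and $p$. Then $\|A-I\|_{\mathcal A}\le C\|\nabla v\|_{L^1\B}$, and the inverses below are convergent Neumann series in $\mathcal A$. We use two ways of expressing $(g,\varpi)$ in terms of $v$. The first serves for existence and the second for uniqueness.

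\smallskip
(I) Let $g=-(I+\Q(A^T-I))^{-1}\Q(\rho_0v)$, and let $\varpi$ solve
\[
\varpi+\mathcal R\big(\varpi(A^T-I)\big)=\mathcal R\big((\mathbb T+A^Tg\otimes v)A^T\big).
\]
Then $\PP g=0$, $\Q W=0$ and $\Q\dv\Sigma=\nabla\mathcal R\Sigma=0$.

\smallskip
(II) With $\Gamma=(I+\Q(AA^T-I))^{-1}\Q A$, let
\[
g=-\Gamma(\rho_0v),\qquad \varpi=\sum_j\Big(A^T\Gamma\big((\mathbb T-\rho_0v\otimes v)e_j\big)\Big)_j .
\]
This is the Lagrangian form of \eqref{gauge}. Indeed, if $(\Q f)\circ X=A^Tg'$, then $g'$ is a gradient and $\dv(A(f\circ X)-AA^Tg')=0$, so that $g'=\Gamma(f\circ X)$. Moreover, $\mathcal RF=\sum_j(\Q(Fe_j))_j$.

\smallskip
In either case we define
\[
\ell=\Q((I-A)v),\qquad h=(A^T-I)g+\rho_0\ell,\qquad F=\Sigma+\varpi I-2\mu_0\D(v-\ell).
\]
The constraint $\dv(Av)=0$ means that $\Q v=\ell$. If it holds, then $z=\PP v=v-\ell$ satisfies $\PP W=\PP(\rho_0z+h)$. The projection of the evolution equation in \eqref{Lag} then becomes
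\begin{equation}\label{proj}
\partial_t\PP(\rho_0z)-\PP\dv(2\mu_0\D z)=\PP\big(w_0\delta_0+\dv F-\partial_th\big).
\end{equation}
Accordingly we set $\mathcal N(v)=\ell+\mathcal Z(\dv F-\partial_th)$.

\begin{Lemma}\label{nonlin}
For either choice, $\mathcal N(0)=0$, and for $v,v'$ in a ball of $E$ centred at $0$ whose radius depends only on $d$ and $p$,
\begin{equation}\label{N}
\|\mathcal N(v)-\mathcal N(v')\|_E\le K\big(\|v\|_E+\|v'\|_E\big)\|v-v'\|_E .
\end{equation}
\end{Lemma}

\begin{proof}
On this ball, $A$ and the Neumann series are Lipschitz functions of $v$ with values in $\mathcal A$. The algebra $\mathcal A$ acts on $L^1\B$ and, by Lemma \ref{time}, on $\V$. The product of two elements of $\V\subset L^2\B$ lies in $L^1\B$. Hence $g\in\V$ and $\mathbb T,\varpi\in L^1\B$ are Lipschitz functions of $v$, with constant $K$, that vanish at $v=0$. By \eqref{piola},
\[
\nabla\ell=\nabla^2\Delta^{-1}\operatorname{tr}\big(\nabla v\,(I-A)\big),
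\]
and we have
\[
F=(\mathbb TA^T-2\mu_0\D v)+(A^Tg\otimes v)A^T-\varpi(A^T-I)+2\mu_0\D\ell .
\]
Thus $\ell\in E$, $h\in\V$ and $F\in L^1\B$ are sums of products of Lipschitz factors, at least two of which vanish at $v=0$. So they satisfy the analogue of \eqref{N}, and Proposition \ref{lin} gives the result.
\end{proof}

\subsection{Existence}

\begin{Proposition}\label{exist}
Let $0<T\le\infty$ and $y_T=1_{t<T}\mathcal Z(w_0\delta_0)$. If $K\|y_T\|_E\le1$ for a suitable $K$, then \eqref{INS} has a $\B$-solution on $[0,T[$, with $\rho-1\in C_b([0,T[;\B)$. Its Lagrangian velocity $v$ satisfies
\begin{equation}\label{vb}
\|u\|_{L^2\B}+\|\nabla u\|_{L^1\B}\le C\|v\|_E\le2C\|y_T\|_E,\qquad \|v-y_T\|_E\le K\|y_T\|_E^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Use choice (I). By Lemmas \ref{time} and \ref{nonlin}, the map $v\mapsto y_T+1_{t<T}\mathcal N(v)$ is a contraction on the ball of radius $2\|y_T\|_E$ in $E$. For $t<T$, its fixed point satisfies $\Q v=\ell$ and \eqref{proj}. With choice (I), the gradient part of the evolution equation in \eqref{Lag} holds trivially. Hence \eqref{Lag} holds.

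By \eqref{piola}, $\det\nabla X=1$. Also $|\nabla X-I|\le\frac12$, so $X(t)$ is a measure preserving diffeomorphism to which Lemma \ref{comp} applies. Set $\rho=\rho_0\circ X^{-1}$, $u=v\circ X^{-1}$, $G=(A^Tg)\circ X^{-1}$ and $\pi_1=\varpi\circ X^{-1}$. Then $X$ is the flow of $u$ and $\nabla u=(\nabla v\,A)\circ X^{-1}$. Hence $\dv u=0$ and the mass equation holds. Lemma \ref{comp} gives the regularity and the bounds, and Lemma \ref{equiv} gives \eqref{mom}.
\end{proof}

For arbitrary $w_0$, Lemma \ref{time} shows that $\|y_T\|_E\to0$ as $T\to0$. This proves local existence.

\subsection{Uniqueness}

Definition \ref{def} does not require time regularity of the velocity, so we must first derive it from the equation.

\begin{Proposition}\label{uniq}
Two $\B_p$-solutions with the same data agree on their common interval.
\end{Proposition}

\begin{proof}
Increasing $p$, we may assume that $p>d$. Since $\rho$ and $\PP(\rho u)$ are continuous in time, we can restart at the last time up to which the solutions agree. So it suffices to prove uniqueness on a short interval $[0,T[$.

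\medskip\noindent{\bf Step 1.} Passage to Lagrangian coordinates.

Let $(\rho,u)$ be a solution. As $u\in L^1_{loc}(C^1_b)$ is divergence free, it has a measure preserving $C^1$ flow $X$, and $\rho\circ X=\rho_0$. Since $d/p<1$, the first part of Lemma \ref{comp} shows that composition with $X$ is bounded on $\B$. The linear equation $\partial_t\nabla X=(\nabla u\circ X)\nabla X$ can then be solved in the algebra $\R+\B$. Therefore $v=1_{0<t<T}\,u\circ X$ satisfies $v\in L^1\B\cap L^2\B$ and $\nabla v\in L^1\B$, and $\|\nabla v\|_{L^1\B}\to0$ as $T\to0$.

By Lemma \ref{equiv}, $v$ solves \eqref{Lag} with choice (II). Both $W$ and $\Sigma$ vanish for $t>T$. So on the whole time axis
\begin{equation}\label{meas}
\partial_tW=\mathfrak m:=w_0\delta_0+\dv\Sigma-W_T\delta_T,\qquad W_T=w_0+\int_0^T\dv\Sigma\,dt\in\B^{-1}.
\end{equation}

\noindent{\bf Step 2.} We show that $v\in E$ if $T$ is small.

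Let $z=\PP v$. Since $\PP W=\PP(\rho_0z+h)$, Proposition \ref{res} gives, for a.e.\ $t$,
\[
D_\tau z(t)=R(\tau^{-1})\Big[\tau^{-1}\mathfrak m(]t-\tau,t])-\tau^{-1}D_\tau h(t)-\dv\big(2\mu_0\D D_\tau z(t)\big)\Big].
\]
Integrating in $t$ and using \eqref{R1}, we obtain $\|D_\tau z\|_{L^1\B}\le a_\tau+K\|D_\tau h\|_{L^1\B}$. Here, with $R=R(\tau^{-1})$,
\[
a_\tau=\|Rw_0\|+\|RW_T\|+\int_0^T\big(\|R\dv\Sigma\|+2\|R\dv(2\mu_0\D z)\|\big)\,dt .
\]
By \eqref{R2}, $\sum_{\tau\in2^\Z}\tau^{-1/2}\|R(\tau^{-1})m\|\le K\|m\|_{\B^{-1}}$ for every $m\in\B^{-1}$. Hence $\sum\tau^{-1/2}a_\tau<\infty$.

Both $\ell$ and $h$ have the form $Lv$ with $\|L\|_{\mathcal A}\le K\|\nabla v\|_{L^1\B}$. Since $v=z+\ell$, Lemma \ref{time}(i) yields
\[
\|D_\tau v\|_{L^1\B}\le a_\tau+K\|\nabla v\|_{L^1\B}\|D_\tau v\|_{L^1\B}.
\]
The left side is finite. For small $T$ we absorb the last term, and it follows that $v\in E$. By Lemma \ref{time}(i), $\|v\|_E\to0$ as $T\to0$.

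\medskip\noindent{\bf Step 3.} Conclusion.

By \eqref{meas} and Proposition \ref{lin}, $v=\mathcal Z(w_0\delta_0)+\mathcal N(v)-\mathcal Z(W_T\delta_T)$, and the last term vanishes for $t<T$. Thus $v=y_T+1_{t<T}\mathcal N(v)$, with choice (II). By \eqref{N}, this equation has at most one small solution. So the two solutions have the same Lagrangian velocity, hence the same flow, velocity and density.
\end{proof}

\section{Global well-posedness of (\ref{INS})}

\subsection{Proof of Theorem \ref{T1}}

Local existence and uniqueness were proved in Section 3. By Proposition \ref{lin}, $\|y_\infty\|_E\le K\|w_0\|_{\B^{-1}}$. If $K\|w_0\|_{\B^{-1}}\le1$, with a larger $K$, then Proposition \ref{exist} applies with $T=\infty$. The bounds on $u$ in \eqref{main} follow from \eqref{vb}. By Lemma \ref{comp}, $\rho-1$ and $\mu(\rho)-1$ are bounded in $\B$ by $C\|\rho_0-1\|$. The bound on $\PP(\rho u)$ then follows from \eqref{mom}. \qed

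\subsection{Proof of Theorem \ref{T2}}

Let $\bar p=\max(p,q)$. By \eqref{P2},
\[
\|\PP(\rho_0u_0)\|_{\B_{\bar p}^{-1}}\le C\big(1+\|\rho_0-1\|_{\B_q}\big)\|u_0\|_{\B_p^{-1}}.
\]
Theorem \ref{T1} with exponent $\bar p$ gives the global solution and \eqref{lip}.

Suppose now that $d\ge3$ and $0\le\frac1q-\frac1p\le\frac1d$. Then $\bar p=p$, so $\nabla u\in L^1\B_p$. Put $a=1/\rho$. By Lemma \ref{comp}, $\rho-1$ and $a-1$ belong to $C_b(\R^+;\B_q)$. It remains to recover $u$ from $w=\PP(\rho u)\in C_b(\R^+;\B_p^{-1})$.

For a.e.\ $t$ we have $u=a(w-G)$ with $G=-\Q(\rho u)\in\B_p$. Since $\Q u=0$ and $\Q G=G$,
\begin{equation}\label{Geq}
G-\Q(bG)=\Lambda^{-1}\Q(aw),\qquad b=1-\Lambda^{-1}a\in[0,1-\Lambda^{-2}].
\end{equation}
We claim that there is $r\le p$ such that $\|\Q(aw)\|_{\B_r^{-1}}\le K\|w\|_{\B_p^{-1}}$ and Lemma \ref{key} applies on $\B_r^{-1}$.

\smallskip\noindent{\bf Case 1.} If $p<d$, take $r=p$ and use \eqref{P2}. As $d\ge3$, we have $\gamma_p<\frac dp-1\le\frac dp$, and the coefficient belongs to $\R+\B_p$.

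\smallskip\noindent{\bf Case 2.} If $p\ge d$, choose $p_1\ge p$ and $q_1\ge q$, both greater than $d$, with $\frac1r:=\frac1{p_1}+\frac1{q_1}>\frac1d$. Then $r<d\le p$, and \eqref{P3} gives the bound because $\Q w=0$. Moreover $r\le q_1$ and $\gamma_r<\frac dr-1\le\frac d{q_1}$.

\smallskip
The inverses in Lemma \ref{key} agree on $\B_p\cap\B_r^{-1}$. So \eqref{Geq} gives $G\in\B_r^{-1}\subset\B_p^{-1}$, and
\[
u=\mathcal W(a)w:=a\big(w-\Lambda^{-1}(I-\Q b)^{-1}\Q(aw)\big).
\]
By \eqref{P2}, the operator $\mathcal W(a)$ is bounded from $\PP\B_p^{-1}$ to $\B_p^{-1}$, and it depends continuously on $a-1\in\B_q$. Hence $u\in C_b(\R^+;\B_p^{-1})$. The same computation gives $\mathcal W(1/\rho_0)\PP(\rho_0u_0)=u_0$ for divergence free $u_0\in\B_p\cap\B_p^{-1}$, and by density for all divergence free $u_0\in\B_p^{-1}$. Thus $u(0)=u_0$. \qed

\section{Optimality: proof of Theorem \ref{T3}}

For the solutions of Proposition \ref{exist} we have $|\nabla X-I|\le\frac12$, and therefore
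\begin{equation}\label{low}
\|\nabla u\|_{L^1L^\infty}\ge c\|\nabla v\|_{L^1L^\infty}.
\end{equation}

\subsection{The range of exponents}

We use an interaction of two high frequencies that produces a low frequency, a mechanism familiar from ill-posedness results such as \cite{W}. Decreasing $p$, we may assume that $\frac1p+\frac1q=\frac1d$. Then $\bar p=\max(p,q)>d$, and we apply the preceding sections with $\B=\B_{\bar p}$.

The function $z=\mathcal Z(w_0\delta_0)$ solves \eqref{lineq} with constant coefficients and source $w_0\delta_0+\dv(2(\mu_0-1)\D z)-\partial_t((\rho_0-1)z)$. So if $\|\rho_0-1\|\le1$ and $w_0$ is small, Proposition \ref{lin} and \eqref{vb} give
\begin{equation}\label{heat}
\|v-e^{t\Delta}w_0\|_E\le C\big(\|\rho_0-1\|+\|w_0\|_{\B^{-1}}\big)\|w_0\|_{\B^{-1}}.
\end{equation}

Fix a real nonzero $\varphi\in C_c^\infty(\{1<|x|<2\})$ and a small $\delta>0$. For integers $k_1<\dots<k_n$, put
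\[
\alpha=\sum_{i=1}^n\Big(\frac{2^{k_i}\delta}n\Big)^{d/q}\varphi(2^{k_i}x),\qquad \beta=\sum_{i=1}^n\Big(\frac{2^{k_i}\delta}n\Big)^{d/p}\varphi(2^{k_i}x).
\]
The supports are disjoint. Hence $\|\alpha\|_{L^q}^q+\|\beta\|_{L^p}^p\le C\delta^dn^{1-d}$, and
\[
\psi_n:=\tfrac12\PP(\alpha\beta e_2)=\frac\delta{2n}\sum_{i=1}^n2^{k_i}\psi(2^{k_i}x),\qquad \psi=\PP(\varphi^2e_2)\ne0 .
\]
In particular $\|\psi_n\|_{\B^{-1}}\le C\delta$. The rescaled copies of $\nabla e^{t\Delta}\psi$ all have the same norm in $L^1L^\infty$, and they concentrate on disjoint time intervals as the gaps $k_{i+1}-k_i$ tend to infinity. We may therefore fix the $k_i$ so that $\|\nabla e^{t\Delta}\psi_n\|_{L^1L^\infty}\ge c\delta$, with $c$ independent of $n$ and $\delta$.

With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, take
\[
\rho_0=1+N^{-d/q}\alpha\cos(Nx_1),\qquad u_0=N^{d/q-1}\nabla^\perp\big(\beta\sin(Nx_1)\big).
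\]
For $f\in C_c^\infty$ and $s>\frac dr-d$, we have $\limsup_{N\to\infty}N^{-s}\|e^{\pm iNx_1}f\|_{\dot B^s_{r,1}}\le C\|f\|_{L^r}$, since the blocks with $2^j$ not comparable to $N$ contribute $O(N^{-\infty})$. Hence
\[
\limsup_{N\to\infty}\big(\|\rho_0-1\|_{\B_q}+\|u_0\|_{\B_p^{-1}}\big)\le C\big(\|\alpha\|_{L^q}+\|\beta\|_{L^p}\big).
\]
Also, since $\bar p>d$,
\[
(\rho_0-1)u_0-\tfrac12\alpha\beta e_2=\tfrac12\alpha\beta\cos(2Nx_1)e_2+\tfrac1{2N}\sin(2Nx_1)\,\alpha\nabla^\perp\beta\longrightarrow0\quad\text{in }\B^{-1}.
\]
Choose $N$ large in terms of $n$. As $n\to\infty$, the data then tend to zero in $\B_q\times\B_p^{-1}$, while $w_0=\psi_n+o(1)$ in $\B^{-1}$. For small $\delta$ the solutions are global by Theorem \ref{T1}. By \eqref{low} and \eqref{heat},
\[
\|\nabla u\|_{L^1L^\infty}\ge c\delta-C\delta^2-o(1).
\]
Fixing $\delta$ small proves (i).

\subsection{The exponential growth}

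We build nested layers of viscosity, each of which amplifies the strain at the origin by a fixed factor. Let $\B=\B_p$. Let $\Pi_0=-2\D(-\Delta)^{-1}\PP\dv$, acting on symmetric matrices. Its symbol is homogeneous of degree zero, and is the orthogonal projection onto $\{\xi\otimes a+a\otimes\xi:a\perp\xi\}$.

Let $z=\mathcal Z(w_0\delta_0)$ and $U=\int_0^\infty\D z\,dt\in\B$. Letting $\lambda\to0$ in the Laplace transform of \eqref{lineq}, we get $-\PP\dv(2\mu_0U)=w_0$. Since $\Pi_0U=U$, this gives
\begin{equation}\label{stat}
U+\Pi_0\big((\mu_0-1)U\big)=U_0:=\D(-\Delta)^{-1}w_0 .
\end{equation}
By \eqref{vb} and \eqref{low}, the solution with datum $\epsilon w_0$ satisfies $\|\nabla u\|_{L^1L^\infty}\ge c\epsilon|U(0)|-O(\epsilon^2)$ as $\epsilon\to0$. So it suffices to arrange that $|U(0)|\ge ce^{c\eta n}\|w_0\|_{\B^{-1}}$.

\medskip\noindent{\bf Step 1.} One layer.

On the space of trace free symmetric matrices, the symbol of $\Pi_0$ is not constant. Its kernel is therefore not supported at the origin. So there is a real $\beta\in C_c^\infty(\R^d\setminus\{0\})$ for which the symmetric operator $B:e\mapsto-\Pi_0(\beta e)(0)$ on this space is nonzero. Changing the sign of $\beta$ if necessary, we may assume that $B$ has a positive eigenvalue.

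For small $\eta$, let $Y^e\in\B$ solve $Y^e+\eta\Pi_0(\beta(e+Y^e))=0$, and put $\Xi e=e+Y^e(0)$. Then $\Xi=I+\eta B+O(\eta^2)$ has spectral radius at least $1+c\eta$. For each $n$ we can therefore choose $e_0$ with $|e_0|=1$ and $|\Xi^ne_0|\ge(1+c\eta)^n$. Take a divergence free $z_0\in C_c^\infty$ with $\D z_0(0)=e_0$, depending linearly on $e_0$, and set $w_0=-\Delta z_0$. Then $U_0(0)=e_0$ and $\|w_0\|_{\B^{-1}}\le C$.

\medskip\noindent{\bf Step 2.} Iteration.

Write $f_k=f(2^k\cdot)$. For $f,g\in\B$,
\begin{equation}\label{sep}
\|(f-f(0))\,g_k\|\to0\qquad\text{as }k\to+\infty .
\end{equation}
Indeed, by scale invariance this norm equals $\|(f_{-k}-f(0))g\|$. It tends to zero for Schwartz functions, and the general case follows by density.

Suppose that $\mu^{(i)}=1+\eta\sum_{l\le i}\beta_{k_l}$ has been chosen, the terms having disjoint supports, and let $U^{(i)}$ be the corresponding solution of \eqref{stat}. Put $e=U^{(i)}(0)$ and $\mu^{(i+1)}=\mu^{(i)}+\eta\beta_k$, with $k$ large. Then $U^{(i)}+Y^e_k$ solves \eqref{stat} with coefficient $\mu^{(i+1)}$, up to the error
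\[
\Pi_0\big(\eta\beta_k(U^{(i)}-e)+(\mu^{(i)}-1)Y^e_k\big).
\]
Since $\mu^{(i)}(0)=1$, \eqref{sep} shows that this error tends to zero in $\B$. By Lemma \ref{key}, the operators $I+\Pi_0(\mu^{(i+1)}-1)$ have inverses that are bounded uniformly in $k$. Hence $U^{(i+1)}(0)\to\Xi U^{(i)}(0)$ as $k\to\infty$. Choosing $k_1<\dots<k_n$ successively, we obtain $|U^{(n)}(0)|\ge\frac12(1+c\eta)^n$.

Finally, since $\mu'(1)\ne0$, the function $\mu$ is invertible near $1$. Set
\[
\tilde\beta=\mu^{-1}(1+\eta\beta)-1\in C_c^\infty,\qquad \rho_0=1+\sum_{l\le n}\tilde\beta_{k_l}.
\]
Then $\mu(\rho_0)=\mu^{(n)}$ and $\|\rho_0-1\|_{L^\infty}\le C\eta$. Since $\|\tilde\beta\|\le C\eta$ and the $k_l$ are distinct, Young's inequality on $\Z$ gives $\|\rho_0-1\|_{\dot B^{d/p}_{p,r}}\le C\eta n^{1/r}$. This proves (ii). \qed

\begin{thebibliography}{99}\small
\bibitem{A} H. Abidi, \'Equation de Navier--Stokes avec densit\'e et viscosit\'e variables dans l'espace critique. Rev. Mat. Iberoam. 23 (2007) 537--586.
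\bibitem{AGZ1} H. Abidi, G. Gui, P. Zhang, On the wellposedness of three-dimensional inhomogeneous Navier--Stokes equations in the critical spaces. Arch. Ration. Mech. Anal. 204 (2012) 189--230.
\bibitem{AGZ2} H. Abidi, G. Gui, P. Zhang, Well-posedness of 3-D inhomogeneous Navier--Stokes equations with highly oscillatory initial velocity field. J. Math. Pures Appl. 100 (2013) 166--203.
\bibitem{AZ} H. Abidi, P. Zhang, Global well-posedness of 3-D density-dependent Navier--Stokes system with variable viscosity. Sci. China Math. 58 (2015) 1129--1150.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations. Springer (2011).
\bibitem{B} C. Burtea, Optimal well-posedness for the inhomogeneous incompressible Navier--Stokes system with general viscosity. Anal. PDE 10 (2017) 439--479.
\bibitem{CMO} V. Cruz, J. Mateu, J. Orobitg, Beltrami equation with coefficient in Sobolev and Besov spaces. arXiv:1204.3794.
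\bibitem{D} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces. Proc. Roy. Soc. Edinburgh Sect. A 133 (2003) 1311--1334.
\bibitem{DM} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density. Comm. Pure Appl. Math. 65 (2012) 1458--1480.
\bibitem{DW} R. Danchin, S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces. Comm. Math. Phys. 399 (2023) 1647--1688.
\bibitem{DGW} F. Di Plinio, A. W. Green, B. D. Wick, Quantitative Sobolev regularity of quasiregular maps. arXiv:2310.14089.
\bibitem{DK} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators. Comm. Partial Differential Equations 42 (2017) 417--435.
\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier--Stokes system. Preprint.
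\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density. arXiv:2406.19907.
\bibitem{HLL} C. He, J. Li, B. L\"u, Global well-posedness and exponential stability of 3D Navier--Stokes equations with density-dependent viscosity and vacuum in unbounded domains. Arch. Ration. Mech. Anal. 239 (2021) 1809--1835.
\bibitem{Hu} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier--Stokes system with initial velocity in $VMO^{-1}$. arXiv:2606.20207.
\bibitem{HW} X. Huang, Y. Wang, Global strong solution of 3D inhomogeneous Navier--Stokes equations with density-dependent viscosity. J. Differ. Equ. 259 (2015) 1606--1627.
\bibitem{K} A. V. Kazhikhov, Solvability of the initial-boundary value problem for the equations of the motion of an inhomogeneous viscous incompressible fluid. Dokl. Akad. Nauk SSSR 216 (1974) 1008--1010.
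\bibitem{LZ} X. Liao, R. Zimmermann, Global-in-time well-posedness for the two-dimensional incompressible Navier--Stokes equations with freely transported viscosity coefficient. arXiv:2409.06517.
\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1. Oxford University Press (1996).
\bibitem{NW1} D. Niu, L. Wang, On the global well-posedness of 3D inhomogeneous incompressible Navier--Stokes system with density-dependent viscosity. arXiv:2401.09850.
\bibitem{NW2} D. Niu, L. Wang, Global well-posedness of 3D inhomogenous incompressible Navier--Stokes equations with density-dependent viscosity. arXiv:2401.13265.
\bibitem{QQ} C. Qian, Y. Qu, Global well-posedness for 3D incompressible inhomogeneous asymmetric fluids with density-dependent viscosity. J. Differ. Equ. 306 (2022) 333--402.
\bibitem{W} R. Wan, Ill-posedness for the 3D inhomogeneous Navier--Stokes equations in the critical Besov space near $L^6$ framework. arXiv:1609.04551.
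\bibitem{X} H. Xu, Maximal $L^1$ regularity for solutions to inhomogeneous incompressible Navier--Stokes equations. arXiv:2103.11513.
\bibitem{ZY} X. Zhai, Z. Yin, Global well-posedness for the 3D incompressible inhomogeneous Navier--Stokes equations and MHD equations. J. Differ. Equ. 262 (2017) 1359--1412.
\bibitem{Z} P. Zhang, Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes system. Adv. Math. 363 (2020) 107007.
\end{thebibliography}
\end{document}
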